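\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[One-Sided Isometric Extensions]{Necessary and Sufficient Conditions for One-Sided Isometric Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be the boundary of an $n$-dimensional Riemannian manifold $M$ and let $f:\Sigma\to\R^q$, $q\geqslant n+1$, be a smooth isometric immersion. We give a necessary and sufficient condition for $f$ to have a one-sided isometric $C^1$-extension. It applies to every metric away from certain critical points of $f$, and at critical points without flat directions if the curvature is positive there. If $M$ is compact and positively curved with strictly convex boundary, then $f$ extends to an isometric $C^1$-immersion of $M$ if and only if it strictly decreases distances and satisfies the evident topological condition. In that case the isometric extensions are $C^0$-dense among all $1$-Lipschitz extensions.
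\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\geqslant2$ with compact boundary $\Sigma$, let $q\geqslant n+1$, and let $f:\Sigma\to(\R^q,g_0)$ be a smooth isometric immersion into Euclidean space. The one-sided isometric extension problem asks for a $C^1$-map $v:U\to\R^q$ with
\begin{equation}\label{problem}
v^*g_0=g,\qquad v|_{\Sigma\cap U}=f,
\end{equation}
where $U\subset M$ is a neighborhood of $\Sigma$ or of one of its points. For $U=M$ this is the Dirichlet problem for isometric immersions.

Let $\nu$ be the inward unit normal of $\Sigma$ and $h(X,Y)=g(\nabla_XY,\nu)$, so that $h\geqslant0$ means that $\Sigma$ is convex. Let $A$ be the second fundamental form of $f$. To a vector $m$ normal to $f$ we associate the quadratic form
$$B_m\coloneqq\langle m,A\rangle-h\quad\text{on }T\Sigma.$$
Jacobowitz \cite{J} studied extensions of high regularity, for which $B_{\dd v(\nu)}$ has to vanish. Hungerb\"uhler and Wasem \cite{HW} brought the method of Nash and Kuiper \cite{N,Ku} to the problem. Their main theorem says that a smooth \emph{adapted short map} (Definition \ref{defs}) is a uniform limit of solutions of \eqref{problem}. They construct such a map when
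\begin{equation}\label{HWcond}
B_\mu>0\quad\text{for some smooth unit normal field }\mu.
\end{equation}
Under the same assumption, Cao and Sz\'ekelyhidi \cite{CS} obtained extensions of class $C^{1,\alpha}$ for $\alpha<1/(n^2+n+1)$. Cao and Inauen \cite{CI} reached every $\alpha<1/2$ for $q\geqslant n(n+2)$, and showed that $B_{\dd v(\nu)}=0$ if $\alpha>1/2$. Lipschitz solutions for $q=n$ are treated in \cite{KSS,W}.

The $C^1$ and $C^{1,\alpha}$ existence results all assume \eqref{HWcond} or the existence of an adapted short map. The aim of this paper is to replace these assumptions by conditions on $(f,g)$ which are necessary as well as sufficient, and to approximate arbitrary $1$-Lipschitz extensions.

\subsection{Main Results}
We write $G_u\coloneqq g-u^*g_0$ for the metric defect of a map $u$. A map is \emph{short} on an open set if near each point of that set it has a Lipschitz constant less than one.

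\begin{definition}\label{defs}
\begin{enumerate}[(1)]
\item A \emph{short map adapted to $(f,g)$} is a $C^1$-immersion $u$ of an open subset of $M$ such that $u=f$ and $G_u=0$ on $\Sigma$, and $G_u>0$ off $\Sigma$.
\item A continuous unit normal field $\mu$ along $f$ is \emph{admissible} if $B_\mu\geqslant0$.
\item A point $p\in\Sigma$ is \emph{regular} if $B_m>0$ for some normal vector $m$ at $p$ with $|m|<1$. It is \emph{critical} if it is not regular, but $B_m\geqslant0$ for some $m$ with $|m|\leqslant1$.
\item A unit vector $V\in T\Sigma$ is a \emph{flat direction} if $A(V,V)=0$ and $h(V,V)=0$.
\item A \emph{chord} is a geodesic segment of $M$ which meets $\Sigma$ exactly in its endpoints $x,y$. It is \emph{shortened} by $f$ if its length exceeds $|f(x)-f(y)|$.
\end{enumerate}
\end{definition}

Condition \eqref{HWcond} implies that every point is regular. For $n=2$, let $k$ be the curvature of the curve $f$ and $k_g$ the geodesic curvature of $\Sigma$. Then the regular points are those with $k>k_g$, and the critical points are those with $k=k_g$.

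\begin{theorem}[$C^1$-Extensions]\label{main}
Suppose that at every critical point the sectional curvatures of $M$ are positive and there is no flat direction. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ has an isometric $C^1$-extension to a neighborhood of $\Sigma$.
\item There is a short map adapted to $(f,g)$ on a neighborhood of $\Sigma$.
\item There is an admissible field, and $f$ shortens all sufficiently short chords.
\end{enumerate}
The same equivalence holds for germs at a point of $\Sigma$.
\end{theorem}

If there are no critical points, the metric is arbitrary and the condition on chords follows from the existence of an admissible field. In this case we can also prescribe the normal derivative. We denote by $\dd f\oplus\mu:TM|_\Sigma\to\R^q$ the bundle map which equals $\dd f$ on $T\Sigma$ and sends $\nu$ to $\mu$. We call it \emph{extendable} if it extends to a fiberwise injective bundle map $TM\to\R^q$. This is automatic for $q\geqslant2n$, since the space of $n$-frames in $\R^q$ is then $(n-1)$-connected.

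\begin{theorem}[$h$-Principle]\label{hprinciple}
Let $M$ be compact. Suppose that all points of $\Sigma$ are regular and that $f$ has a continuous extension which is short on $M\setminus\Sigma$. For a continuous unit normal field $\mu$ the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ has an isometric $C^1$-extension $v:M\to\R^q$ with $\dd v(\nu)=\mu$.
\item Every $1$-Lipschitz extension of $f$ to $M$ is a uniform limit of such maps.
\item $\mu$ is admissible and $\dd f\oplus\mu$ is extendable.
\end{enumerate}
\end{theorem}

The maps approximated in (b) need not be differentiable, immersive or isometric along $\Sigma$. The assumption that a short extension exists is necessary for flexibility, see Remark \ref{pinned}. In the positively curved convex case it can be dispensed with, and critical points can be allowed.

\begin{theorem}[Dirichlet Problem]\label{dirichlet}
Let $M$ be compact with positive sectional curvature and $h\geqslant0$. Suppose that there are no flat directions, which is automatic if $h>0$. Then $f$ extends to an isometric $C^1$-immersion $M\to\R^q$ if and only if
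\begin{enumerate}[(i)]
\item $|f(x)-f(y)|<d_M(x,y)$ for all distinct $x,y\in\Sigma$, and
\item $\dd f\oplus\mu$ is extendable, where $\mu$ is an admissible field.
\end{enumerate}
Under (i), admissible fields exist and are all homotopic as unit normal fields. If (i) and (ii) hold, every $1$-Lipschitz extension of $f$ is a uniform limit of isometric $C^1$-extensions.
\end{theorem}

\begin{coro}[Positive Disks]\label{disks}
Let $M$ be a positively curved disk with $k_g>0$. A closed unit speed curve $f:\partial M\to\R^3$ bounds an isometric $C^1$-immersion of $M$ if and only if it strictly decreases distances and its Frenet frame is a non-contractible loop in $\mathrm{SO}(3)$.
\end{coro}

\begin{remark}
The assumptions on curvature and on flat directions cannot simply be omitted (Examples \ref{exflat} and \ref{excurv}). We do not obtain a criterion at critical points where they fail. We make no claim about H\"older exponents, and our global results concern immersions. If $f$ is an embedding, the extension in Theorem \ref{main} is an embedding near $\Sigma$.
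\end{remark}

\subsection{Organization of the Paper}
Section 2 contains two obstructions. The second one says that an isometric $C^1$-immersion of a positively curved manifold maps no geodesic to a straight segment. In Section 3 we construct adapted short maps. The main difficulty is at critical points, where $f$ may shorten chords by amounts that vanish to infinite order. There we foliate $M$ by the chords which are shortened least, and map each of them to a cubic curve. Section 4 recalls the convex integration we need and proves Theorem \ref{main}. Theorem \ref{hprinciple} is proved in Section 5. Section 6 contains the proof of Theorem \ref{dirichlet} and examples.

\section{Obstructions and Critical Points}
Let $t$ be the distance to $\Sigma$ and $\Sigma_\delta\coloneqq\{t\leqslant\delta\}$. In a collar $\Sigma\times[0,t_0]$ we have $g=\dd t^2+g_t$ with $g_t=g|_{T\Sigma}-2th+O(t^2)$, and we regard $f$ as independent of $t$. We write $R(X,Y)\coloneqq g(R(X,Y)Y,X)$.

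Near a compact set of regular points, a partition of unity gives a smooth normal field $m$ with $|m|<1$ and $B_m>0$. The tangential, mixed and normal parts of the defect of $f+tm$ are $2tB_m+O(t^2)$, $O(t)$ and $1-|m|^2$. Hence for small $t$ and $\xi\in T\Sigma$,
\begin{equation}\label{linear}
G_{f+tm}(\xi+b\partial_t,\xi+b\partial_t)\geqslant c\,(t|\xi|^2+b^2).
\end{equation}
We will also use that a smooth unit speed curve $\gamma$ with curvature $k$ at $\gamma(0)$, in a manifold without boundary, satisfies (see \cite[Lemma 2.2]{HW})
\begin{equation}\label{haantjes}
d(\gamma(0),\gamma(\ell))=\ell-\tfrac1{24}k^2\ell^3+O(\ell^4).
\end{equation}

\subsection{Obstructions}
\begin{prop}[$C^1$-Obstruction]\label{first}
If $v\in C^1$ solves \eqref{problem}, then $\mu=\dd v(\nu)$ is admissible.
\end{prop}
\begin{proof}
The field $\mu$ is continuous, normal and of unit length, and $(v-f)/t\to\mu$ locally uniformly as $t\to0$. Let $\gamma$ be a unit speed geodesic of $\Sigma$ and $T=(f\circ\gamma)'$, so that $T'=A(\gamma',\gamma')$. Then
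$$\langle T,\partial_s v(\gamma(s),t)\rangle\leqslant|\gamma'|_{g_t}=1-th(\gamma',\gamma')+O(t^2).$$
Subtract $\langle T,T\rangle=1$, divide by $t$ and integrate by parts against a test function $b\geqslant0$. As $t\to0$ we get $\int\langle(bT)',\mu\rangle\geqslant\int b\,h(\gamma',\gamma')$. Since $\mu\perp T$, this says $\int b\,B_\mu(\gamma',\gamma')\geqslant0$.
\end{proof}

For $C^2$-maps the next statement follows from the Gauss equation.

\begin{prop}[Straight Segments]\label{segments}
Let an isometric $C^1$-immersion $v$ map a unit speed geodesic $\gamma:[0,\ell]\to M$ to a straight segment. Let $X$ be a parallel unit normal field along $\gamma$ such that $\exp(\sigma X)\in M$ for all small $\sigma\geqslant0$. Then $R(X,\gamma')\leqslant0$.
\end{prop}
\begin{proof}
Let $0\leqslant b\in C_c^\infty(0,\ell)$ and $\gamma_\sigma=\exp(\sigma bX)$. The second variation formula gives
$$\int|\gamma_\sigma'|^2=\ell+\sigma^2\int\big(b'^2-R(X,\gamma')b^2\big)+O(\sigma^3).$$
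Write $v\circ\gamma_\sigma=v\circ\gamma+\sigma Z_\sigma$. Since $(v\circ\gamma)'$ is constant and $Z_\sigma$ vanishes at both ends, the left side equals $\ell+\sigma^2\int|Z_\sigma'|^2$. Moreover $|Z_\sigma|\to b$ uniformly as $\sigma\to0$. By lower semicontinuity of the Dirichlet integral,
$$\int b'^2\leqslant\liminf_{\sigma\to0}\int|Z_\sigma'|^2=\int\big(b'^2-R(X,\gamma')b^2\big).$$
As $b$ is arbitrary, the claim follows.
\end{proof}

\subsection{Critical Directions}
We call a unit vector $V\in T_p\Sigma$ a \emph{critical direction} if $|A(V,V)|=h(V,V)$. Then $B_m(V,V)\leqslant0$ whenever $|m|\leqslant1$, so $p$ is not regular. In positive curvature there is a converse.

\begin{lemma}\label{rankone}
Let the sectional curvatures of $M$ be positive at a point $p\in\Sigma$ which is not regular. Suppose that $p$ is critical, or that $|A(V,V)|\geqslant|h(V,V)|$ for all $V\in T_p\Sigma$. Then there is a critical direction at $p$.
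\end{lemma}
\begin{proof}
The convex set $\{B_m:|m|<1\}$ misses the open cone of positive definite forms. Separating the two, we find linearly independent $e_1,\dots,e_r\in T_p\Sigma$, $r\geqslant1$, with $\sum_iB_m(e_i,e_i)\leqslant0$ for all $|m|\leqslant1$. Writing $A_{ij}=A(e_i,e_j)$ and $h_{ij}=h(e_i,e_j)$, this means $|\sum A_{ii}|\leqslant\sum h_{ii}$.

In both cases $|A(V,V)|\geqslant|h(V,V)|$ on the span of the $e_i$. Indeed, if $B_m\geqslant0$ and $|m|\leqslant1$, then $B_m$ vanishes on this span. Put
$$a=\Big|\sum A_{ii}\Big|^2-\Big(\sum h_{ii}\Big)^2\leqslant0,\qquad b=\sum_{i,j}\big(|A_{ij}|^2-h_{ij}^2\big).$$
Averaging $|A(V,V)|^2-h(V,V)^2\geqslant0$ over $V=\sum\xi_ie_i$, with independent standard Gaussians $\xi_i$, gives $a+2b\geqslant0$. The Gauss equations of $\Sigma\subset M$ and of $f$ give $a-b=\sum_{i,j}R(e_i,e_j)$. Hence $2\sum R(e_i,e_j)\leqslant3a\leqslant0$, which forces $r=1$. Then $e_1/|e_1|$ is a critical direction.
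\end{proof}

\section{Adapted Short Maps}
\subsection{Regular Points}
\begin{prop}\label{regular}
Let $K\subset\Sigma$ be a compact set of regular points and let $\mu$ be admissible near $K$. Then near $K$ there is an adapted short map $w$ with $\dd w(\nu)=\mu$. Near every point of $K$ at which $B_\mu>0$, we have $G_w\geqslant c\,t\,g$ for some $c>0$.
\end{prop}
\begin{proof}
Near $K$ choose a smooth normal field $m$ with $|m|\leqslant1-\kappa$ and $B_m\geqslant\kappa g$, where $\kappa>0$. Mollify $\mu$ at the scale $s^{1/4}$ and project to the normal bundle. This gives smooth normal fields $\mu_s$, continuous in $s>0$ with values in $C^1$, such that $|\dd\mu_s|\leqslant Cs^{-1/4}$ and $\omega(s)\coloneqq\sup|\mu_s-\mu|\to0$ as $s\to0$. For a large constant $L$ and any $\delta\in(0,1]$ put
$$\vartheta(s)=\min\{1,\,L\omega(s)+(s/\delta)^{1/8}\},\qquad m_s=(1-\vartheta(s))\mu_s+\vartheta(s)m.$$
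Then $|m_s|\leqslant1-\kappa\vartheta/2$ and $B_{m_s}\geqslant\kappa\vartheta g/2$. Also $m_s\to\mu$ as $s\to0$, and $\vartheta(s)\geqslant s^{1/8}$ for $s\leqslant1$. Define
\begin{equation}\label{wdelta}
w=w_\delta\coloneqq f+\int_0^tm_s\,\dd s.
\end{equation}
The tangential derivative of the integral is $O(t^{3/4})$. So $w$ is $C^1$ up to $\Sigma$, where $\dd w=\dd f\oplus\mu$. For unit vectors $\xi\in T\Sigma$,
\begin{gather*}
G_w(\xi,\xi)=2\int_0^tB_{m_s}(\xi,\xi)\,\dd s+O(t^{3/2})\geqslant ct^{9/8},\\
G_w(\partial_t,\partial_t)=1-|m_t|^2\geqslant ct^{1/8},\qquad G_w(\xi,\partial_t)=O(t^{3/4}).
\end{gather*}
Since $t^{3/2}=o(t^{9/8}t^{1/8})$, we have $G_w>0$ for $0<t\leqslant t_1$, with $t_1$ independent of $\delta$. Where $B_\mu>0$, the first bound improves to $ct$, which gives the last assertion.
\end{proof}

\subsection{Critical Points}
\begin{prop}\label{critical}
Let $V_0$ be a critical direction at $p$ with $h(V_0,V_0)>0$. Suppose that the sectional curvatures at $p$ are positive and that $f$ shortens all short chords near $p$. Then there is a smooth adapted short map $u$ near $p$. With $\mu=\dd u(\nu)$, it has the following properties:
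\begin{enumerate}[(1)]
\item $B_\mu\geqslant0$, and the kernel of $B_\mu$ at $p$ is $\R V_0$.
\item Near every point of $\Sigma$ without a critical direction, $B_\mu>0$ and $G_u\geqslant c\,t\,g$ for some $c>0$.
\end{enumerate}
If the assumptions hold for all critical directions in $T\Sigma$, there is one such $u$ on a neighborhood of the set $D$ of their base points.
\end{prop}

\begin{proof}
\emph{Step 1: The space of chords.} Extend $(M,g)$ across $\Sigma$, with $t$ the signed distance. Let $\gamma_0$ be the geodesic with initial velocity $V_0$, and let $\cC$ be the $(2n-2)$-manifold of oriented geodesics close to $\gamma_0$. We have $(t\circ\gamma_0)''(0)=-h(V_0,V_0)<0$. By Malgrange's preparation theorem \cite[Ch.~IV]{GG}, there are a smooth function $\lambda$ on $\cC$ and a smooth choice of the arc length parameter $x$ such that $t(\gamma(x))$ is a smooth positive multiple of
$$\tau\coloneqq\lambda(\gamma)-x^2.$$
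If $\lambda=s^2>0$, then $\gamma|_{[-s,s]}$ is a chord. The set $\{\lambda=0\}$ is an open part of the unit tangent bundle $S\Sigma$, and $\dd\lambda\neq0$. Only the region $\lambda\geqslant0$ will matter.

By the division theorem (loc.\ cit.), a smooth function of $(x,\gamma)$ agrees on $\{\tau=0\}$ with one that is affine in $x$ and has smooth coefficients. In particular
$$f(\gamma(\pm s))=P(\gamma)\pm sE(\gamma)$$
with smooth $P$ and $E$. For $\lambda=0$ we have $E=\dd f(\gamma'(0))$. Hence
$$1-|E|^2=\lambda Q$$
with a smooth function $Q$, and $Q>0$ for $\lambda>0$ by assumption. Applying \eqref{haantjes} to geodesics of $\Sigma$, viewed in $M$ and in $\R^q$, we find
\begin{equation}\label{Qzero}
3Q=|A(V,V)|^2-h(V,V)^2\quad\text{for }V\in S\Sigma=\{\lambda=0\}.
\end{equation}
So $Q(\gamma_0)=0$. Consider coordinates on $\cC$, or on a submanifold through $\gamma_0$, which include $\lambda$. Since $Q\geqslant0$ on $\{\lambda\geqslant0\}$, Taylor's formula gives the Glaeser inequalities
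\begin{equation}\label{glaeser}
|\partial_\lambda Q|\leqslant Q/\lambda+C\sqrt Q,\qquad|\partial_jQ|\leqslant C\sqrt Q\quad\text{for the other coordinates}.
\end{equation}
(Use the increments $\pm\min\{\lambda,\sqrt Q\}$ and $\pm\sqrt Q$, respectively.)

Let $\pi$ be the nearest point projection to $\Sigma$. Define a distribution $\cD\subset\ker\dd\lambda$ of rank $n-1$ on $\cC$: a vector $Y\in\ker\dd\lambda$ lies in $\cD$ if the induced variation of $\pi(\gamma(0))$ is parallel to $\dd\pi(\gamma'(0))$. At $\gamma_0$, the space $\cD$ consists exactly of the variations whose Jacobi field $J$ has $J(0)\in\R V_0$.

\smallskip
\emph{Step 2: First variation.} For $Y\in T_\gamma\cC$ with Jacobi field $J$ put
$$\Theta(Y)\coloneqq g(\gamma',J)-\langle E,\dd P(Y)\rangle.$$
The first term does not depend on $x$. For $\lambda>0$, let $Y_\pm=J(\pm s)\pm\dd s(Y)\gamma'(\pm s)\in T\Sigma$ be the variations of the endpoints. Differentiating $f(\gamma(\pm s))=P\pm sE$ and $|E|^2=1-\lambda Q$ gives
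$$g(\gamma',Y_\pm)-\langle E,\dd f(Y_\pm)\rangle=\Theta(Y)\pm s\big(Q\,\dd\lambda+\tfrac12\lambda\,\dd Q\big)(Y).$$
Let $Y^*$ be the vector with endpoint variations $Y_+$ and $-Y_-$, and put $\cK Y\coloneqq sY^*$. Comparing the last formula for $Y$ and for $Y^*$, we obtain
$$\Theta(Y)=\big(Q\,\dd\lambda+\tfrac12\lambda\,\dd Q\big)(\cK Y).$$

To compute $\cK$, take coordinates on $\Sigma$ whose first coordinate vector at $p$ is $V_0$. Write the endpoints as $a\pm\sqrt\ell\,(1,k)$, with $a=(a_1,\bar a)\in\R\times\R^{n-2}$ and $k\in\R^{n-2}$. By the division theorem, $a$, $k$ and $\ell$ are smooth, and $\ell$ is a smooth positive multiple of $\lambda$. They are coordinates on $\cC$. If $Y=(\dot a,\dot k,\dot\ell)$, then
$$\sqrt\ell\,Y^*=\Big(\tfrac12\dot\ell\,(1,k)+\ell\,(0,\dot k),\ \ \dot{\bar a}-\dot a_1k,\ \ 2\ell\dot a_1\Big).$$
Thus $\cK$ is smooth up to $\lambda=0$, and $\dd\lambda\circ\cK$ is divisible by $\lambda$. At $\gamma_0$ the image of $\cK$ lies in the span of $\partial_{a_1}$ and the $\partial_{k_j}$, which is $\cD$. Consequently
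\begin{equation}\label{theta}
\Theta=\lambda\theta,\qquad\theta=\tfrac12\,\dd Q\circ\cK+O(Q),
\end{equation}
with a smooth $1$-form $\theta$. By \eqref{glaeser}, $\theta$ vanishes at $\gamma_0$.

\smallskip
\emph{Step 3: Cubic interpolation along a family of chords.} Let $\cF\subset\cC$ be any $(n-1)$-dimensional submanifold through $\gamma_0$ transverse to $\cD$. Choose coordinates $\eta=(\eta_1,\dots,\eta_{n-1})$ on $\cF$, centered at $\gamma_0$, with $\eta_{n-1}=\lambda$. By the description of $\cD$ at $\gamma_0$, the map $(x,\eta)\mapsto\gamma_\eta(x)$ is a chart near $p$, in which $M=\{\tau\geqslant0\}$. Restrict $P,E,Q,\theta$ to $\cF$, write $Q_i=\partial_iQ$ and $\lambda_i=\partial_i\lambda$, and put
$$\varepsilon(\eta)\coloneqq Q+\lambda|\dd Q|+|\theta|.$$
Then $\varepsilon\leqslant C|\eta|$. In this step, $O(\varepsilon^j)$ denotes a polynomial in $x$ of bounded degree whose coefficients are bounded by $C\varepsilon(\eta)^j$.

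The ruled map $u_0=P+xE$ extends $f$. Its defect $G^0$ satisfies
$$G^0_{xx}=\lambda Q,\qquad G^0_{xi}=\lambda\theta_i+\tfrac x2\,\partial_i(\lambda Q).$$
Since $G^0$ vanishes on $T\Sigma$, we have $G^0=\zeta\otimes\dd\tau+\dd\tau\otimes\zeta$ along $\Sigma$ for a smooth $1$-form $\zeta$. Inserting the components above and using $\lambda=x^2$ gives
$$\zeta_x=-\tfrac14xQ,\qquad\zeta_i=-\tfrac12x\theta_i-\tfrac14\lambda Q_i-\tfrac38\lambda_iQ.$$
So $\zeta=O(\varepsilon)$. In particular $G^0(p)=0$, and $u_0$ is an immersion near $p$. By the implicit function theorem there is a unique small field $W$ along $\Sigma$, with values in the image of $\dd u_0$, such that
\begin{equation}\label{Weq}
\langle W,\dd u_0\rangle+\tfrac12|W|^2\dd\tau=\zeta.
\end{equation}
It is a smooth matrix field applied to $\zeta$. Reducing this product modulo $\tau$, we extend $W$ to a map $W=W_0(\eta)+xW_1(\eta)$ with $W=O(\varepsilon)$. Define
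$$u\coloneqq u_0+\tau W.$$
Then $u=f$ on $\Sigma$, and \eqref{Weq} says that $G_u=0$ on $\Sigma$. Hence $G_u=\tau H$ with a smooth tensor $H$.

Evaluating \eqref{Weq} on $\partial_x$ gives $\langle E,W\rangle=-\frac14xQ+x|W|^2$ on $\Sigma$. The left side is affine in $x$, so on $M$ we have
$$\langle E,W\rangle=-\tfrac14xQ+2\lambda\langle W_0,W_1\rangle+x\big(|W_0|^2+\lambda|W_1|^2\big).$$
The last two terms are $O(\varepsilon^2)$, and their $\eta$-derivatives are $O(\varepsilon)$. Therefore
\begin{align*}
(G_u)_{xx}&=\lambda Q-2\partial_x\big(\tau\langle E,W\rangle\big)-|\partial_x(\tau W)|^2=\tfrac32\tau Q+O(\varepsilon^2),\\
(G_u)_{xi}&=G^0_{xi}-\langle E,\partial_i(\tau W)\rangle-\langle\partial_x(\tau W),\partial_iu\rangle=\tfrac14\tau xQ_i+O(\varepsilon).
\end{align*}
The remainders are polynomials in $x$ which vanish at $x=\pm\sqrt\lambda$. Dividing them by $\tau$ preserves the bounds on their coefficients. Thus
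\begin{equation}\label{Hx}
H_{xx}=\tfrac32Q+O(\varepsilon^2),\qquad H_{xi}=\tfrac14xQ_i+O(\varepsilon).
\end{equation}

\smallskip
\emph{Step 4: The transverse directions.} By \eqref{glaeser}, $Q_i(0)=\beta\lambda_i$ for a number $\beta\geqslant0$. We compare the curvature tensors $R$ of $g$ and $R'$ of $g'=u^*g_0=g-\tau H$ at $p$. There $\tau=\partial_x\tau=0$ and $H(\partial_x,\cdot)=0$. So the two metrics agree at $p$, and so do their Christoffel symbols $\Gamma_{xa}^b$ for all $a,b$. Also $\Gamma_{xx}^b=0$, since the $x$-lines are geodesics of $g$. The terms of $R_{ixxj}$ and $R'_{ixxj}$ which are quadratic in the Christoffel symbols therefore agree. With $G=\tau H$ and \eqref{Hx} we get, at $p$,
\begin{align*}
R_{ixxj}-R'_{ixxj}&=\tfrac12\big(\partial_x\partial_iG_{xj}+\partial_x\partial_jG_{xi}-\partial_x^2G_{ij}-\partial_i\partial_jG_{xx}\big)\\
&=\tfrac12\big(\tfrac12\beta\lambda_i\lambda_j+2H_{ij}-3\beta\lambda_i\lambda_j\big).
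\end{align*}
Since $\partial_x^2u(p)=-2W(p)=0$, the Gauss equation of $u$ gives $R'(Z,\partial_x)\leqslant0$ at $p$. For $Z$ in the span of the $\partial_i$ we conclude that
\begin{equation}\label{Hz}
H_p(Z,Z)\geqslant R(Z,V_0)+\tfrac54\beta\,\dd\lambda(Z)^2\geqslant c|Z|^2+\tfrac54\beta\,\dd\lambda(Z)^2.
\end{equation}

\smallskip
\emph{Step 5: The Hessian of $Q|_{S\Sigma}$ at $\gamma_0$ is positive definite on $\cD$.} Take any $\cF$ as in Step 3 and put $\mu=\dd u(\nu)$. The tangential part of $G_u$ is $2tB_\mu+O(t^2)$. Hence $B_\mu$ is a positive multiple of $H|_{T\Sigma}$.

Let $V_\sigma$ be a curve in $S\Sigma$ through $V_0$ whose initial velocity is a nonzero vector of $\cD$. Its base point has coordinates $x=c_0\sigma+O(\sigma^2)$ and $\eta=O(\sigma^2)$. Write $V_\sigma=\alpha\partial_x+Z$ with $Z$ in the span of the $\partial_i$. Then $\alpha=1+O(\sigma)$ and $Z=O(\sigma)$, and tangency to $\Sigma$ means $\dd\lambda(Z)=2x\alpha$.

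We have $|Z|\geqslant c|\sigma|$. For $c_0\neq0$ this follows from the last identity. For $c_0=0$ it holds because $V_\sigma$ then rotates with nonzero speed at a base point which is fixed to first order. Next, $x\,\dd Q(Z)=2\beta x^2\alpha+O(\sigma^4)$ and $\varepsilon=O(\sigma^2)$. So \eqref{Hx} and \eqref{Hz} give $H(V_\sigma,V_\sigma)\geqslant c\sigma^2$ for small $\sigma$. Finally,
$$|A(V_\sigma,V_\sigma)|-h(V_\sigma,V_\sigma)\geqslant B_\mu(V_\sigma,V_\sigma)\geqslant c\sigma^2,$$
and \eqref{Qzero} proves the claim.

\smallskip
\emph{Step 6: The chords which are shortened least.} By Step 5 and the implicit function theorem,
$$\cF\coloneqq\{\gamma\in\cC:\dd Q|_\cD=0\}$$
is, near $\gamma_0$, an $(n-1)$-dimensional submanifold transverse to $\cD$. We apply Steps 3 and 4 to this family. Below, $o(\cdot)$ refers to the limit at $p$.

Let $Y$ be a unit vector at a point of $\cF$. By Step 2, $\cK Y$ is the sum of a vector in $\cD$, a vector in $\ker\dd\lambda$ of length $o(1)$, and a vector of length $O(\lambda)$. The form $\dd Q$ annihilates the first one. Hence \eqref{glaeser} and \eqref{theta} give
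$$\varepsilon=o(\sqrt Q).$$
Using the first inequality in \eqref{glaeser} twice, we also find
$$\lambda(\partial_\lambda Q)^2\leqslant|\partial_\lambda Q|\,Q+C\sqrt Q\,\big(Q+C\lambda\sqrt Q\big)=(\beta+o(1))\,Q.$$
Since $x^2\leqslant\lambda$ on $M$, \eqref{Hx} now gives
$$H_{xx}=\big(\tfrac32+o(1)\big)Q,\qquad|H(\partial_x,Z)|\leqslant\tfrac14\sqrt{\beta Q}\,|\dd\lambda(Z)|+o(\sqrt Q)|Z|.$$
We have $\frac12|\alpha|\sqrt{\beta Q}\,|\dd\lambda(Z)|\leqslant\frac12Q\alpha^2+\frac18\beta\,\dd\lambda(Z)^2$. Together with \eqref{Hz} this yields, near $p$,
\begin{equation}\label{Hpos}
H(\alpha\partial_x+Z,\alpha\partial_x+Z)\geqslant c\,(Q\alpha^2+|Z|^2).
\end{equation}
Off $\Sigma$ we have $\lambda>0$, hence $Q>0$. So $u$ is an adapted short map. By \eqref{Qzero}, $Q(\eta)$ vanishes only when $\gamma_\eta$ is tangent to $\Sigma$ in a critical direction. Properties (1) and (2) therefore follow from \eqref{Hpos} and $H_{xx}(p)=0$.

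It remains to prove the last assertion. By (1), $\pm V_0$ are the only critical directions at $p$. On $\{\lambda\geqslant0\}$, the objects $Q$, $\cD$, $\cF$ and the restriction of $u$ to each chord of $\cF$ involve no choices, and they are invariant under reversing the chords. Consider the map $(x,\gamma)\mapsto\gamma(x)$ on $\{\gamma\in\cF,\ x^2\leqslant\lambda\}$, taken modulo reversal. It is a local diffeomorphism at each point of the compact set of unoriented critical directions, and it is injective on this set. It is thus a diffeomorphism from a neighborhood of this set onto a neighborhood of $D$ in $M$, on which $u$ is well defined.
\end{proof}

\subsection{Gluing}
\begin{prop}\label{collar}
Under the assumptions of Theorem \ref{main}, condition (c) implies that there is an adapted short map on a neighborhood of $\Sigma$ whose normal derivative is admissible.
\end{prop}
\begin{proof}
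Let $\mu$ be admissible. Then every point is regular or critical. By Lemma \ref{rankone}, the set of critical points is the set $D$ of base points of critical directions. These directions satisfy $h(V,V)>0$, since they are not flat. Let $u$ be the map near $D$ from Proposition \ref{critical}, and put $\mu_D=\dd u(\nu)$.

We first arrange that $\mu=\mu_D$ near $D$. On $D$ both fields equal $A(V,V)/|A(V,V)|$, where $V$ is the critical direction. By Proposition \ref{critical}(1) there is $\varepsilon_0>0$ such that $B_{\mu_D}+\varepsilon h\geqslant0$ near $D$ for all $\varepsilon\in[0,\varepsilon_0]$. Let $\chi:\Sigma\to[0,1]$ be a cut-off function which equals $1$ near $D$ and is supported very close to $D$. Put $m=(1-\chi)\mu+\chi\mu_D$. Then $0\leqslant1-|m|\leqslant\chi|\mu-\mu_D|^2\leqslant\chi\varepsilon_0$, and so
$$|m|\,B_{m/|m|}=B_m+(1-|m|)h\geqslant\chi B_{\mu_D}+(1-|m|)h\geqslant0.$$
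We replace $\mu$ by $m/|m|$.

Now let $\psi:\Sigma\to[0,1]$ be smooth, equal to $1$ near $D$, and supported in the interior of $\{\mu=\mu_D\}$. Let $w$ be given by Proposition \ref{regular} near the support of $1-\psi$. On the support of $\dd\psi$, both $G_u$ and $G_w$ are at least $c\,t\,g$, and $u-w=o(t)$. The defect of $\psi u+(1-\psi)w$ is therefore at least $(c-o(1))\,t\,g$ there. This map is adapted for small $t$.
\end{proof}

\section{Convex Integration}
The two statements in this section are variants of known results. We indicate the proofs because we need them relative to $\Sigma$, for maps which are only $C^1$ there. We will tacitly use mollification: a map which is short off $\Sigma$ and $C^1$ near $\Sigma$ can be made smooth off $\Sigma$ by a uniformly small change which preserves these properties and the $1$-jet along $\Sigma$. Immersions remain immersions.

\subsection{Iteration}
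The following is the existence part of \cite[Theorem 1.2]{HW}.

\begin{prop}\label{NK}
Let $w:U\to\R^q$ be an adapted short map and $\varepsilon>0$. Then there is an isometric $C^1$-immersion $v:U\to\R^q$ with $|v-w|\leqslant\varepsilon$ such that $v=w$ and $\dd v=\dd w$ on $\Sigma\cap U$.
\end{prop}
\begin{proof}
On $U\setminus\Sigma$ we may assume that $w$ is smooth. There we write $\frac78G_w$ as a locally finite sum $\sum a_j^2\,\dd\psi_j^2$, where $a_j$ has compact support in a chart, $\psi_j$ is linear in that chart, and at most $N(n)$ terms are nonzero at any point \cite{N}.

A corrugation \cite[Proposition 4.1 and Remark 3.5]{HW} adds one such term to the induced metric, up to an arbitrarily small error. It changes the map only on the support of $a_j$, by an arbitrarily small amount. It changes the differential by at most $\sqrt2\,|a_j\,\dd\psi_j|$ plus an arbitrarily small error. Adding all the terms gives a smooth immersion $w_1$ of $U\setminus\Sigma$ with
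$$0<G_{w_1}\leqslant\tfrac14G_w,\qquad|\dd w_1-\dd w|\leqslant C(n)|G_w|^{1/2},$$
and with $|w_1-w|$ below any prescribed positive continuous function. Iterating, we obtain an isometric $C^1$-immersion $v$ of $U\setminus\Sigma$ with $|v-w|\leqslant\min\{\varepsilon,t\}$ and $|\dd v-\dd w|\leqslant2C(n)|G_w|^{1/2}$. Since $G_w\to0$ at $\Sigma$, the map $v$ is $C^1$ up to $\Sigma$ and has the same $1$-jet as $w$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{collar} and \ref{NK} give (c) $\Rightarrow$ (b) $\Rightarrow$ (a). Assume (a). An admissible field exists by Proposition \ref{first}, so every point is regular or critical. Suppose that there are arbitrarily short chords which are not shortened, and let them accumulate at $p\in\Sigma$. The extension maps these chords to straight segments. By Proposition \ref{segments}, the sectional curvatures at $p$ are not all positive, so $p$ is regular. But then \eqref{linear} shows that all short chords near $p$ are shortened, a contradiction.

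For germs the proof is the same, with Proposition \ref{regular} or \ref{critical} in place of Proposition \ref{collar}.
\end{proof}

\subsection{From Short Maps to Immersions}
We use Gromov's one-dimensional convex integration (\cite[\S2.4]{G}, \cite[Ch.~17]{EM}) in the following form. Let $I\subset\R^n$ be a closed cube, $\mathcal R\subset I\times\R^q$ an open set, $\phi$ a continuous section of $\mathcal R$, and $w:I\to\R^q$ a smooth map. Suppose that for each $x$ the vector $\partial_kw(x)$ lies in the convex hull of the path component of $\phi(x)$ in the fiber $\mathcal R_x$, and that $\phi=\partial_kw$ near a closed set $S$. Then there is a smooth map $w'$, equal to $w$ near $S$, such that $\partial_kw'$ is a section of $\mathcal R$ homotopic to $\phi$ relative to a neighborhood of $S$. Moreover $w'-w$ and $\partial_j(w'-w)$, $j\neq k$, can be made arbitrarily small.

\begin{lemma}\label{immersion}
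Let $M$ be compact. Let $w:M\to\R^q$ be short on $M\setminus\Sigma$ and an adapted short map near $\Sigma$, and suppose that $\dd w|_\Sigma$ is extendable. Then $w$ is a uniform limit of adapted short maps on $M$ with the same $1$-jet along $\Sigma$.
\end{lemma}
\begin{proof}
We may assume that $w$ is smooth off $\Sigma$, and that an injective bundle map $F:TM\to\R^q$ equals $\dd w$ near a closed collar $S_0$. On a compact neighborhood $K\subset M\setminus\Sigma$ of the closure of $M\setminus S_0$ we have $|\dd w|\leqslant1-\kappa$ in the operator norm. Given $\varepsilon>0$, cover this closure by finitely many small cubes $I_i$ in normal coordinates. We can arrange that the doubled cubes $I_i'$ lie in $K$ and overlap at most $N(n)$ times, and that their coordinate frames are orthonormal up to an error $\varepsilon$.

Suppose inductively that $F=\dd w$ near $S_{i-1}\coloneqq S_0\cup I_1\cup\dots\cup I_{i-1}$. On $I_i'$, let $C_j(x)$ be the open $\varepsilon$-neighborhood of the segment $[0,\partial_jw(x)]$. Multiply $F$ by a function with values in $(0,1]$ which equals $1$ near $S_{i-1}$ and is very small wherever $F\neq\dd w$. Then the columns of $F$ satisfy $F_j\in C_j$.

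For $k=1,\dots,n$ in turn, let $\mathcal R_x$ be the complement in $C_k(x)$ of the span of the columns $F_j(x)$, $j\neq k$. This span has codimension at least two. So $\mathcal R_x$ is connected and its convex hull is $C_k(x)$. Apply the statement above with $\phi=F_k$, and replace the first $k$ columns of $F$ by the derivatives of the new map. After $n$ steps we have an immersion $w'$ of $I_i'$ which is arbitrarily close to $w$, equals $w$ near $S_{i-1}$, and satisfies $\partial_jw'\in C_j$. Its differential is homotopic to $F$ through injective bundle maps, relative to a neighborhood of $S_{i-1}$.

Let $\chi$ be a cut-off function supported in the interior of $I_i'$ and equal to $1$ near $I_i$. Replace $w$ by $w+\chi(w'-w)$, and $F$ by the homotopy evaluated at time $\chi$. Then $F=\dd w$ near $S_i$. A matrix with columns in the $C_j$ is $C\varepsilon$-close to $\dd w$ times a diagonal matrix with entries in $[0,1]$. Hence $|\dd w|$ has grown by at most $C\varepsilon$. Each point is affected at most $N(n)$ times, so the final immersion is short off $\Sigma$ if $\varepsilon$ is small compared with $\kappa$.
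\end{proof}

\section{$h$-Principle}
\begin{proof}[Proof of Theorem \ref{hprinciple}]
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{first}. Assume (c). Taking convex combinations with the given short extension, we see that it suffices to approximate a $1$-Lipschitz extension $u$ which is short on $M\setminus\Sigma$.

Choose $m$ on $\Sigma$ as in \eqref{linear}, and put $v_0=f+tm$ and $\varphi=u-v_0$ on a collar $\Sigma_{t_0}$. Then $|\varphi|\leqslant2t$. The tangential part of $\varphi$ is smaller. To see this, let $\xi\in T_x\Sigma$ be a unit vector and $x'=\exp^\Sigma_x(\pm\sqrt t\,\xi)$. We have
$$|u(x,t)-f(x')|^2\leqslant t+Ct^2,\qquad f(x')=f(x)\pm\sqrt t\,\dd f(\xi)+O(t),$$
and $|f(x')-f(x)|^2=t+O(t^2)$. Expanding the square gives
\begin{equation}\label{tangential}
|\langle\varphi,\dd f(\xi)\rangle|\leqslant Ct^{3/2}.
\end{equation}

Let $w=v_0+\chi(t)\varphi$, where $0\leqslant\chi\leqslant1-\kappa$ and $|\chi'|\leqslant\varepsilon/t$. For $X=\xi+b\partial_t$ we have $\dd w(X)=(\dd v_0+\chi\dd\varphi)(X)+\chi'b\varphi$ almost everywhere. Hence
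\begin{align*}
G_w(X,X)={}&(1-\chi)G_{v_0}(X,X)+\chi G_u(X,X)+\chi(1-\chi)|\dd\varphi(X)|^2\\
&-2\chi'b\,\langle\varphi,\dd v_0(X)+\chi\dd\varphi(X)\rangle-\chi'^2b^2|\varphi|^2.
\end{align*}
Put $N=t|\xi|^2+b^2+\chi|\dd\varphi(X)|^2$. By \eqref{linear}, the first line is at least $c\kappa N$. By \eqref{tangential}, the second line is at most $C\varepsilon|b|(\sqrt t|\xi|+|b|+\chi|\dd\varphi(X)|)\leqslant C'\varepsilon N$ in absolute value. So $w$ is short for $t>0$ if $\varepsilon$ is small compared with $\kappa$.

Since $\int_0\dd t/t$ diverges, we can choose such a $\chi$ on $[0,t_0/2]$ with $\chi=0$ on some interval $[0,t_2]$ and $\chi=1-\kappa$ near $t_0/2$. On $[t_0/2,t_0]$ we let $\chi$ increase to $1$, with $|\chi'|\leqslant4\kappa/t_0$. There $|\dd w-\dd u|\leqslant C\kappa$, so $w$ is short if $\kappa$ was chosen small enough. Set $w=u$ outside the collar. Then $|w-u|\leqslant2t_0$, and $w=v_0$ on $\Sigma_{t_2}$.

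Now take the maps $w_\delta$ from \eqref{wdelta}, built with the same $m$. We may assume that $t_2\leqslant t_1$. For $t\geqslant\delta$, the difference $w_\delta-v_0$ is independent of $t$ and has $C^1$-norm $O(\delta^{3/4})$. For small $\delta$ we can therefore replace $w$ by $w_\delta$ on $\Sigma_{t_2/2}$, interpolating on $\{t_2/2\leqslant t\leqslant t_2\}$, without losing shortness. The new map is adapted near $\Sigma$ and has normal derivative $\mu$. Since $t_0$ is arbitrarily small, Lemma \ref{immersion} and Proposition \ref{NK} finish the proof.
\end{proof}

\begin{remark}\label{pinned}
On a compact $M$, suppose that for every interior point there are two $1$-Lipschitz extensions $u_1,u_2$ of $f$ which differ at that point. Then $f$ has an extension which is short on $M\setminus\Sigma$. Indeed, put $\varphi=(u_1-u_2)/2$ and $w=(1-\varepsilon|\varphi|^2)(u_1+u_2)/2$. For a unit vector $X$, with $a=|\dd\varphi(X)|$ and $\varepsilon$ small,
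$$|\dd w(X)|\leqslant(1-\varepsilon|\varphi|^2)(1-a^2/2)+C\varepsilon|\varphi|a\leqslant1-\varepsilon|\varphi|^2/2.$$
As in \cite[Section 4]{KSS}, a countable convex combination of such maps is short at all interior points. So if the assumption in Theorem \ref{hprinciple} fails, all isometric extensions take the same value at some interior point.
\end{remark}

\section{Global $C^1$-Extensions}
\subsection{The Dirichlet Problem}
We use the Kirszbraun theorem of Lang and Schroeder \cite{LS}: a $1$-Lipschitz map from a subset of an Alexandrov space of nonnegative curvature to $\R^q$ has a $1$-Lipschitz extension to the whole space. It applies to a compact manifold with nonnegative sectional curvature and convex boundary, and to its product with $\R$. Kirszbraun's theorem is used to produce short extensions in \cite{KSS}. The device of adding a dimension in order to keep an extension close to a given map is taken from Kopeck\'a \cite{Ko}.

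\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $v$ be an isometric $C^1$-extension. Then $f$ is $1$-Lipschitz for $d=d_M$. If equality holds in (i) for some $x\neq y$, then $v$ maps a shortest path from $x$ to $y$ to a segment. This path is a geodesic of $M$, because $\Sigma$ is convex. By Proposition \ref{segments} it cannot meet the interior. So it lies in $\Sigma$, and its tangent is a flat direction, which is excluded. This proves (i). Condition (ii) holds for $\mu=\dd v(\nu)$.

Now assume (i). All chords are shortened, and \eqref{haantjes} gives $|A(V,V)|\geqslant h(V,V)\geqslant0$ for all $V$. By Lemma \ref{rankone}, the set of points which are not regular is the set $D$ of Proposition \ref{critical}. That proposition gives a unit normal field $\mu_D$ near $D$. Patch it with the fields from the definition of regular points. This gives a normal field $m$ with $|m|\leqslant1$, such that $m=\mu_D$ near $D$ and $B_m>0$ off $D$. Since $h\geqslant0$, the field $m$ has no zeros, and $\mu_1=m/|m|$ is admissible with $B_{\mu_1}>0$ off $D$.

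If $\mu$ is any admissible field, then $\mu=\mu_1$ on $D$. Off $D$, the form $\langle(1-s)\mu+s\mu_1,A\rangle$ is positive definite for $0<s\leqslant1$. So these fields do not vanish, and $\mu$ is homotopic to $\mu_1$.

Assume (ii) as well, and let $u$ be a $1$-Lipschitz extension of $f$. Such extensions exist by \cite{LS}. Proposition \ref{collar} gives an adapted short map $w$ on some collar $\Sigma_{2\delta_0}$, with $\dd w|_\Sigma$ extendable. By (i) and compactness there is $c>0$ with the following property. For all small $\delta$, and all $z,z'\in\Sigma_\delta$ with $d(z,z')\geqslant\delta_0/2$,
\begin{equation}\label{far}
|w(z)-w(z')|\leqslant d(z,z')-c.
\end{equation}
Fix such a $\delta<\delta_0$. Let $\chi:M\to[0,1]$ be smooth with zero set $\Sigma_{\delta/2}$, and put $g'=(1-\varepsilon\chi)g$, with distance $d'$. For small $\varepsilon>0$, this metric has positive curvature and convex boundary, and $w^*g_0\leqslant g'$ on $\Sigma_{2\delta_0}$. The restriction $w|_{\Sigma_\delta}$ is then $1$-Lipschitz for $d'$. For pairs at distance at least $\delta_0/2$ this follows from \eqref{far}. For the other pairs it holds because shortest paths stay in $\Sigma_{2\delta_0}$.

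The map $u'=(1-\varepsilon)u$ is also $1$-Lipschitz for $d'$, and $|u'-w|\leqslant3\delta$ on $\Sigma_\delta$ if $\varepsilon$ is small. Let $r^2=6\delta\operatorname{diam}M+9\delta^2$. For $z\in\Sigma_\delta$ and $z'\in M$,
$$|w(z)-u'(z')|^2\leqslant(d'(z,z')+3\delta)^2\leqslant d'(z,z')^2+r^2.$$
So $w$ on $\Sigma_\delta\times\{0\}$ and $u'$ on $M\times\{r\}$ together define a $1$-Lipschitz map on a subset of $(M,g')\times\R$. Extend it, and restrict the extension to $M\times\{0\}$. The resulting map equals $w$ on $\Sigma_\delta$ and is within $r$ of $u'$. It is short for $g$ on $M\setminus\Sigma$, because $g'<g$ outside $\Sigma_{\delta/2}$. Since $r$ and $\varepsilon$ are arbitrarily small, Lemma \ref{immersion} and Proposition \ref{NK} complete the proof.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{disks}]
Under (i) we have $k\geqslant k_g>0$, and the principal normal $N$ of $f$ is admissible. The frame formed by the unit tangent of $\partial M$ and $\nu$ turns once relative to a trivialization of $TM$. Hence $\dd f\oplus N$ is extendable exactly when the Frenet frame is nontrivial in $\pi_1(\mathrm{SO}(3))=\mathbb Z/2$.
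\end{proof}

The same argument applies to the unit hemisphere and to any closed curve of length $2\pi$ with nonvanishing curvature. Condition (i) is then automatic, so the class of the Frenet frame is the only obstruction.

\begin{example}[Two-Sided Extensions]
Let $\Sigma$ be a compact cooriented hypersurface in the interior of a manifold. Applying Proposition \ref{first} on both sides shows that a two-sided isometric $C^1$-extension has $\langle\dd v(\nu),A\rangle=h$. So the full $C^2$-condition of Jacobowitz is necessary in the class $C^1$. This sharpens the obstruction $|h(V,V)|\leqslant|A(V,V)|$ of \cite[Proposition 2.3]{HW}.

Conversely, suppose that all points are regular from both sides. By Propositions \ref{regular} and \ref{NK}, every continuous unit normal field $\mu$ with $\langle\mu,A\rangle=h$ is then the normal derivative of a two-sided isometric $C^1$-extension.
\end{example}

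\begin{example}[An Admissible Field Is Not Enough]
Let $n=2$, and let $k=k_g>0$ at a point $p$ of positive curvature. If an extension exists near $p$, then Theorem \ref{main} and Step 5 in the proof of Proposition \ref{critical} give $(k-k_g)''(p)>0$. Hence a curve with $k=k_g>0$ along an arc has no one-sided isometric $C^1$-extension there, although its principal normal is admissible.
\end{example}

\begin{example}[Flat Directions]\label{exflat}
Let $M$ be the hemisphere, and let $f$ map an arc of the equator to a straight segment. Along this arc every continuous unit normal field is admissible, and there are no short chords. Still, Proposition \ref{segments} with $X=\nu$ excludes a local extension. So flat directions cannot be allowed in Theorem \ref{main}.
\end{example}

\begin{example}[Nonpositive Curvature]\label{excurv}
The boundary circle of a flat disk extends isometrically, and none of its chords is shortened. So the conditions in Theorems \ref{main} and \ref{dirichlet} are not necessary in curvature zero.

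In negative curvature, conditions (i) and (ii) of Theorem \ref{dirichlet} are not sufficient. Let $\iota:(M,g)\to\R^3$ be the inclusion of a small geodesic disk in a catenoid, and let $f=\iota|_\Sigma$. Both conditions hold, because the catenoid contains no segment. They persist for $g'=(1-\varepsilon\chi)g$, where $0\leqslant\chi\not\equiv0$ has compact support in the interior and $\varepsilon>0$ is small. A $g'$-isometric extension of $f$ would have smaller Dirichlet energy with respect to $g$ than the harmonic map $\iota$. This is impossible.
\end{example}

\end{document}
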